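\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ps{\,{\rm ps}^{-1}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\Large \bf Bounds on spectator effects in inclusive\\ decay rates of heavy baryons\\}
\end{center}
\vspace{0.3in}

\begin{abstract}
The inclusive semileptonic decays of $\Lambda_c$ and $\Xi_c$ are considered
without an expansion in the inverse of the charmed quark mass. It is shown
that in the flavor SU(3) limit the Pauli interference can enhance a rate by at
most the factor $3/2$, at any $m_c$ and to all orders in $\alpha_s$. The bound
is sharp, holds separately at each mass of the final hadronic system, and has a
unique form free of first order SU(3) breaking. It can therefore be applied to
the inelastic decays alone, which are known to be rare for $\Lambda_c$.
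Together with the lattice rate of $\Xi_c \to \Xi e \nu$ this confines
${\cal B}(\Xi_c^+ \to X e \nu)$ to the range from 11.3\% to 12.9\%, with an
error of 0.4\% at either end and with no model for hadronic matrix elements. An
allowance of 40\% for SU(3) breaking moves the upper end only to 13.6\%. A
related bound shows that the leading order relation between the lifetime
splittings of $\Xi_b$ and of $\Xi_c$ needs only isospin symmetry, up to a term
of at most a few percent.
\end{abstract}
\end{titlepage}

\section{Introduction}

The weak decay rate of a charmed baryon depends strongly on the flavors of its
light quarks: the lifetimes of $\Xi_c^+$, $\Lambda_c$ and $\Xi_c^0$ are
$453 \pm 5$, $202.6 \pm 1.0$ and $150.4 \pm 2.8$ fs \cite{pdg}. These
differences are usually described by an expansion in inverse powers of the
heavy quark mass $m_Q$. They first appear at the order $m_Q^{-3}$, through
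four-quark operators describing the weak scattering and the Pauli interference
\cite{sv}. The interference also affects semileptonic decays \cite{v96}, since
the quark produced in $c \to s \, \ell^+ \nu$ is identical to a spectator in
$\Xi_c$ but not in $\Lambda_c$. The inclusive semileptonic rate $\Gamma_{sl}$
(always understood here for one lepton flavor) is now well measured for
$\Lambda_c$ \cite{besx}, while for $\Xi_c$ one still relies on theory.

Voloshin \cite{v99} eliminated the unknown four-quark matrix elements by
keeping the leading term in $1/m_c$ and assuming flavor SU(3) symmetry. For the
difference of the Cabibbo dominant semileptonic rates of $\Xi_c$ and
$\Lambda_c$ he found
\beq
\delta^{sl} = 0.13 \, \left[ \Gamma(\Xi_c^0)-\Gamma(\Lambda_c) \right]
- 0.065 \, \left[ \Gamma(\Lambda_c)-\Gamma(\Xi_c^+) \right]~,
\label{vol}
\eeq
and he obtained a similar relation for the lifetimes of the $b$ hyperons. The
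data of that time gave $\delta^{sl}=0.59 \pm 0.32 \ps$, and led to the
prediction that $\Gamma_{sl}(\Xi_c)$ is two to three times
$\Gamma_{sl}(\Lambda_c)$. The measured lifetimes have since changed (see the
update in Ref.~\cite{v19}), and eq.(\ref{vol}) now reads
$0.223-0.177 \approx 0.045 \pm 0.017 \ps$, where the error is experimental
only. A correction of 30\% to either coefficient could reverse the sign of this
number. Such corrections are to be expected, since in charm decays the
operators of dimension seven can be as important as those of dimension six
\cite{cheng,liu}.

Modern calculations include these operators and the QCD corrections
\cite{gmn,cl}, most recently also the next-to-leading coefficients at dimension
seven \cite{liu}. However, they take the baryonic matrix elements from quark
models, and the outcome depends on the model. According to Ref.~\cite{cl},
\beq
{\cal B}(\Xi_c^+ \to X e \nu)=
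\begin{cases}
(12.74^{+2.54}_{-2.45})\% & \text{non-relativistic model \cite{gmn},} \\
(8.57 \pm 0.49)\% & \text{bag model \cite{cl}.}
\end{cases}
\label{models}
\eeq

The present paper shows that for the semileptonic rates one can do without the
expansion in $1/m_c$ altogether. In the SU(3) limit the Cabibbo dominant rate
of $\Xi_c$ cannot exceed $3/2$ of that of $\Lambda_c$, because the shortfall is
itself a decay probability, that into flavor singlet hadronic states. An
enhancement by a factor of two or three is thus incompatible with the symmetry
assumed in predicting it. Moreover, the bound applies to each part of the
hadronic spectrum. The decays into the ground state baryons can then be taken
with their physical rates, and the symmetry is needed only for a remainder
which is at most about 13\% of the $\Lambda_c$ rate.

The ingredients of the argument have a long history. Inequalities for inclusive
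processes from symmetry and positivity go back at least to Ref.~\cite{lp}, and
isospin bounds for charm decays were derived in Refs.~\cite{pt}. The SU(3)
analysis of charm decays began in Refs.~\cite{su3}, and the factor $3/2$ is
well known as the ratio of the exclusive rates of $\Xi_c \to \Xi e \nu$ and
$\Lambda_c \to \Lambda e \nu$ \cite{excl}. Saturation of inclusive rates by the
lowest states was used as a model in Ref.~\cite{gr}. To our knowledge, the
inclusive bounds given below and their use for determining
$\Gamma_{sl}(\Xi_c)$ have not appeared before.

With the BESIII data on $\Lambda_c$ and the lattice calculation \cite{fm} of
$\Xi_c \to \Xi e \nu$, we find that $\delta^{sl}$ lies between 0.04 and
$0.09 \ps$ and that ${\cal B}(\Xi_c^+ \to X e \nu)$ lies between 11.3\% and
13.6\%. These ranges include an estimated allowance for SU(3) breaking. The
second one is less than half as wide as the range spanned by
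eq.(\ref{models}).

\section{Flavor decomposition of the inclusive semileptonic rates}

It is convenient to label a baryon of the triplet by the light flavor that it
does {\it not} contain:
\beq
B_u = \Xi_c^0~, \qquad B_d = \Xi_c^+~, \qquad B_s = \Lambda_c~.
\eeq
With a suitable choice of phases $B_i$ transforms under SU(3) as an antiquark
of flavor $i$. The current $J_k^\mu = \overline q_k \Gamma^\mu c$, where
$\Gamma^\mu=\gamma^\mu(1-\gamma_5)$, creates a quark of flavor $k$. The
physical decays have $k=s$ or $d$, and $k=u$ is included as an auxiliary case.
Since the two physical currents lead to states of different strangeness, they
do not interfere, and
\beq
\Gamma_{sl}(B_i)=\lambda_s \, w_{is} + \lambda_d \, w_{id}~, \qquad
\lambda_k=|V_{ck}|^2~.
\label{gsl}
\eeq
We use $\lambda_s=0.9477$ and $\lambda_d=0.0506$, and neglect throughout the
electromagnetic and isospin breaking corrections. The reduced rates $w_{ik}$
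are given by
\beq
w_{ik}={G_F^2 \over 4 M_i} \sum_{\ell} \sum_X (2\pi)^4 \,
\delta^4(p-q-p_X) \, F \,
\left| \langle X | \, \ell_\mu J_k^\mu(0) \, | B_i(p) \rangle \right|^2
\label{wik}
\eeq
with $F=1$. Here $M_i$ is the baryon mass, $\ell_\mu$ and $q$ are the current
and the momentum of the lepton pair, and $\sum_\ell$ includes the integration
over the lepton phase space. More generally, $F$ may be any non-negative weight
that depends on the lepton momenta and on SU(3) invariant characteristics of
the hadronic state $X$, such as its mass, spin and parity. The Pauli
interference is present for $i \neq k$ and absent for $i=k$.

Let now the masses of the three light quarks be equal, with $m_c$ arbitrary.
For a complex $3 \times 3$ matrix $a$, define $W(a)$ by the right-hand side of
eq.(\ref{wik}) with the amplitude replaced by
\beq
\sum_{i,k} a_{ik} \, \langle X | \, \ell_\mu J_k^\mu(0) \, | B_i(p) \rangle~.
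\eeq
This $W(a)$ is a Hermitian form in $a$, and it is non-negative, being a sum of
squared moduli. An SU(3) rotation $U$ acts as $a \to U^* a \, U^T$. It also
maps unitarily onto itself the space of the states $X$ with given momentum and
given value of $F$. Hence $W(a)$ is invariant. The matrices $a$ split into two
inequivalent irreducible representations: the traceless matrices (octet) and
the multiples of unity (singlet). By Schur's lemma an invariant form does not
connect the two, and is proportional to the norm on each:
\beq
W(a)= w_8 \left( {\rm Tr}\, a^\dagger a - {1 \over 3} \, |{\rm Tr}\, a|^2
\right) + {w_1 \over 3} \, |{\rm Tr}\, a|^2~, \qquad w_8 \ge 0~, \quad
w_1 \ge 0~.
\label{form}
\eeq
The two inequalities follow on taking $a$ to be traceless or equal to unity.
The quantities $w_8$ and $w_1$ are the rates into octet and singlet hadronic
states. Choosing for $a$ a matrix with a single unit entry, one finds
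\beq
w_{ik}=w_8 \quad (i \neq k)~, \qquad w_{ii}={2 \, w_8 + w_1 \over 3}~.
\label{dec}
\eeq
Therefore, for $i \neq k$ and any $j$,
\beq
w_{ik} = {3 \over 2} \, w_{jj} - {1 \over 2} \, w_1 \le {3 \over 2} \, w_{jj}~.
\label{main}
\eeq
In particular, the Cabibbo dominant rates of $\Xi_c$ and $\Lambda_c$, which are
$\lambda_s w_{us}=\lambda_s w_{ds}$ and $\lambda_s w_{ss}$, have a ratio of at
most $3/2$. The derivation involves neither the operator product expansion nor
quark-hadron duality, and it does not use the heavy quark spin symmetry.

The constant in eq.(\ref{main}) cannot be lowered. Indeed, if $F$ selects the
ground state baryon octet, then $w_1=0$, and the bound turns into the known
equality for the exclusive decays.

Including the Cabibbo suppressed decays, one finds from eqs.(\ref{gsl}) and
(\ref{dec})
\begin{align}
3 \, \Gamma_{sl}(\Lambda_c) &= (2\lambda_s+3\lambda_d) \, w_8 + \lambda_s \,
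w_1~, \nonumber \\
3 \, \Gamma_{sl}(\Xi_c^+) &= (3\lambda_s+2\lambda_d) \, w_8 + \lambda_d \,
w_1~, \label{three} \\
\Gamma_{sl}(\Xi_c^0) &= (\lambda_s+\lambda_d) \, w_8~. \nonumber
\end{align}
A comparison of the coefficients of $w_8$ and of $w_1$ then gives
\begin{align}
\Gamma_{sl}(\Xi_c^0) &\le \rho_0 \, \Gamma_{sl}(\Lambda_c)~, &
\rho_0 &= {3\lambda_s+3\lambda_d \over 2\lambda_s+3\lambda_d} = 1.463~,
\nonumber \\
\Gamma_{sl}(\Xi_c^+) &\le \rho_+ \, \Gamma_{sl}(\Lambda_c)~, &
\rho_+ &= {3\lambda_s+2\lambda_d \over 2\lambda_s+3\lambda_d} = 1.438~.
\label{rho}
\end{align}
For the quantity in eq.(\ref{vol}) the bound takes the form
\beq
\delta^{sl}={\lambda_s \over 3} \, (w_8-w_1) \le
{\lambda_s \over 2\lambda_s+3\lambda_d} \, \Gamma_{sl}(\Lambda_c)
= 0.463 \, \Gamma_{sl}(\Lambda_c)~.
\label{dmax}
\eeq
All these relations hold for every admissible weight $F$.

\section{Effects of the strange quark mass}

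The violation of SU(3) in charm decays is substantial. The lattice values of
the reduced rates of $\Lambda_c \to \Lambda e \nu$, $\Lambda_c \to n e \nu$
\cite{meinel} and $\Xi_c \to \Xi e \nu$ \cite{fm} are 0.201, 0.405 and
$0.2515 \ps$. The ratios of the last two to the first differ from the symmetry
value $3/2$ by the factors 1.35 and 0.84. In this Section we derive three forms
of the bound in which such effects are absent or reduced.

The first form uses only isospin, and is thus valid at any $m_s$. The current
$J_d$ and the baryon $\Xi_c^0$ both carry $I_3=-1/2$, so that they produce
states with $I=1$ only. The same current acting on $\Xi_c^+$ produces $I=1$ and
$I=0$ with equal weights. The argument of the previous Section then gives
$w_{ud}=w_{I=1}$ and $w_{dd}=(w_{I=1}+w_{I=0})/2$ with non-negative $w_{I=0}$
and $w_{I=1}$. Hence
\beq
| w_{ud} - w_{dd} | \le w_{dd}~.
\label{iso}
\eeq

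The second form retains the constant $3/2$ and has no correction linear in the
symmetry breaking. Write the light quark masses as $m_i=\overline m+\epsilon_i$
with $\sum_i \epsilon_i=0$, and expand the rates around the symmetric point
$\overline m>0$. As in Ref.~\cite{qcdsf}, the linear terms are restricted by
the invariance of QCD under a relabeling of the flavors together with their
masses. (A related cancellation for $U$-spin is discussed in Ref.~\cite{ggps}.)
The rate $w_{ii}$ is symmetric in the other two masses, whose shifts add up to
$-\epsilon_i$. In $w_{ik}$ the shift of the third mass equals
$-\epsilon_i-\epsilon_k$. Thus
\beq
w_{ii}={2 w_8+w_1 \over 3}+\alpha \, \epsilon_i + O(\epsilon^2)~, \qquad
w_{ik}=w_8+\beta \, \epsilon_i+\gamma \, \epsilon_k+O(\epsilon^2) \quad
(i \neq k)~,
\label{lin}
\eeq
with flavor independent $\alpha$, $\beta$ and $\gamma$. For
$\epsilon_u=\epsilon_d=-\epsilon_s/2$ there are five distinct measurable rates,
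and the linear terms cancel in two combinations of them:
\beq
w_{ss}+2 \, w_{dd}=2 \, w_8+w_1+O(\epsilon^2)~, \qquad
w_{us}+w_{sd}+w_{ud}=3 \, w_8+O(\epsilon^2)~.
\label{comb}
\eeq
Since $w_1 \ge 0$, it follows that
\beq
w_{us}+w_{sd}+w_{ud} \le {3 \over 2} \, \left( w_{ss}+2 \, w_{dd} \right)
+O(\epsilon^2)~.
\label{second}
\eeq
This form is unique. A sum $\sum n_{ik} w_{ik}$ over the five rates is
independent of $\alpha$, $\beta$ and $\gamma$ only if $n_{dd}=2n_{ss}$,
$2n_{sd}=n_{us}+n_{ud}$ and $2n_{us}=n_{sd}+n_{ud}$. The last two conditions
give $n_{us}=n_{sd}=n_{ud}$, so that the sum is built from the two combinations
(\ref{comb}). For the ground state octet eq.(\ref{second}) is an equality.
(First order breaking in those exclusive decays has been studied in
Refs.~\cite{gll}.)

A test of eq.(\ref{second}) requires the Cabibbo suppressed rates of $\Xi_c$.
The third form of the bound can be used with the existing data. We split each
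rate as
\beq
\Gamma_{sl}=\Gamma_{el}+\Gamma'~,
\eeq
where the `elastic' part $\Gamma_{el}$ describes the decays into a single
baryon $N$, $\Lambda$, $\Sigma$ or $\Xi$, and the prime denotes all the other,
`inelastic', decays. In the symmetry limit the inelastic part corresponds to an
admissible weight: $F=0$ on the ground state octet and $F=1$ elsewhere. It
therefore obeys the bounds (\ref{main}) and (\ref{rho}) by itself. At the
physical quark masses we write
\beq
0 \le w'_{us} \le {3 \over 2} \, K \, w'_{ss}~, \qquad
0 \le \Gamma'(\Xi_c^{0,+}) \le K \, \rho_{0,+} \, \Gamma'(\Lambda_c)~,
\label{sub}
\eeq
where $K$ is defined as the smallest number, not less than one, for which these
inequalities hold. It has been proved above that $K=1$ in the symmetry limit,
and eq.(\ref{lin}) gives $K=1+O(\epsilon)$. The final states forbidden by the
symmetry, such as $\Xi(1530)$, enter only at the order $\epsilon^2$. The
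advantage of eq.(\ref{sub}) is that the dominant elastic rates are not assumed
to be symmetric, and the unknown $K-1$ multiplies only the small quantity
$\Gamma'(\Lambda_c)$.

We quote the results both for $K=1$ and for $K=1.4$. The latter value is an
estimate, chosen to cover the larger of the two violations seen in the elastic
decays.

The bounds can be checked on the mesons $(D^0, D^+, D_s)$, which transform in
the same way as $(B_u,B_d,B_s)$. Here eq.(\ref{rho}) requires
$\Gamma_{sl}(D_s)/\Gamma_{sl}(D^0) \ge 0.68$, and the measured ratio is
$0.790 \pm 0.026$ \cite{besds}. When the decays into a single pseudoscalar
meson are removed, the remaining electronic branching fractions are about 2.7\%
for $D^0$ and 2.9\% for $D_s$, the lifetimes being 0.41 and 0.50 ps \cite{pdg}.
Thus $\Gamma'(D^0)/\Gamma'(D_s) \approx 1.1$, and the corresponding inequality
in eq.(\ref{sub}) is satisfied with $K=1$.

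\section{Semileptonic decay rates of the $\Xi_c$ baryons}

The BESIII measurements \cite{besx,besl,besn}, with the statistical and
systematic errors combined, are
\begin{align}
{\cal B}(\Lambda_c \to X e \nu) &= (4.06 \pm 0.135)\%~, \nonumber \\
{\cal B}(\Lambda_c \to \Lambda e \nu) &= (3.56 \pm 0.13)\%~, \\
{\cal B}(\Lambda_c \to n e \nu) &= (0.357 \pm 0.037)\%~. \nonumber
\end{align}
They correspond to $\Gamma_{sl}(\Lambda_c)=0.200 \pm 0.007 \ps$. With the
errors treated as independent, they leave $(0.143 \pm 0.191)\%$ for the
inelastic decays. We take the upper limit at two standard deviations, 0.525\%,
which gives
\beq
\Gamma'(\Lambda_c) < 0.0259 \ps~.
\label{lim}
\eeq
The modes $pK^- e \nu$ and $\Sigma^\pm \pi^\mp e \nu$, each reported at a level
just below 0.1\% \cite{rev}, fit under this limit together with their isospin
partners.

In the symmetry limit these data alone bound the rate of $\Xi_c^0$ from both
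sides. All the singlet states are inelastic, so that
$\lambda_s w_1/3 \le \Gamma'(\Lambda_c)$. Since eqs.(\ref{three}) imply
$\Gamma_{sl}(\Xi_c^0)=\rho_0 \, [\Gamma_{sl}(\Lambda_c)-\lambda_s w_1/3]$, one
finds
\beq
1.27 < {\Gamma_{sl}(\Xi_c^0) \over \Gamma_{sl}(\Lambda_c)} \le 1.46~.
\label{symres}
\eeq
In this estimate, however, the SU(3) breaking affects the entire rate.

In order to use eq.(\ref{sub}) instead, we need the elastic rates of $\Xi_c$.
The dominant one has been calculated in lattice QCD for the physical quark
masses by Farrell and Meinel \cite{fm}:
\beq
\Gamma(\Xi_c \to \Xi e \nu)=\lambda_s \, (0.2515 \pm 0.0073) \ps
=0.2383 \pm 0.0069 \ps~.
\label{lat}
\eeq
The Cabibbo suppressed elastic decays add only about 5\%, so that a rough
estimate suffices for them. By eq.(\ref{dec}) they contribute
$\lambda_d \, w_8^{el}$ for $\Xi_c^0$ and $2\lambda_d \, w_8^{el}/3$ for
$\Xi_c^+$. We take $w_8^{el}=0.30 \pm 0.10 \ps$, which covers both the value
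$0.25 \ps$ in eq.(\ref{lat}) and the value $0.35 \pm 0.04 \ps$ from the measured
rate of $\Lambda_c \to n e \nu$. Then eqs.(\ref{sub}) and (\ref{lim}) give
\begin{align}
\Gamma_{sl}(\Xi_c^+) &= (0.248 \pm 0.008) \ps + \Gamma'(\Xi_c^+)~, &
0 &\le \Gamma'(\Xi_c^+) < 0.037 \, K \ps~, \nonumber \\
\Gamma_{sl}(\Xi_c^0) &= (0.254 \pm 0.009) \ps + \Gamma'(\Xi_c^0)~, &
0 &\le \Gamma'(\Xi_c^0) < 0.038 \, K \ps~.
\label{res}
\end{align}

The difference $\delta^{sl}$ does not involve $w_8^{el}$. It can be written as
\beq
\delta^{sl}=\Gamma(\Xi_c \to \Xi e \nu)-\Gamma(\Lambda_c \to \Lambda e \nu)
+\delta' = (0.063 \pm 0.010) \ps + \delta'~,
\label{dres}
\eeq
where $\delta'=\lambda_s (w'_{us}-w'_{ss})$. The first inequality in
eq.(\ref{sub}) and the relation $\lambda_s w'_{ss} \le \Gamma'(\Lambda_c)$ imply
\beq
-\Gamma'(\Lambda_c) \le \delta' \le \left( {3 \over 2} K-1 \right)
\Gamma'(\Lambda_c)~.
\label{dprime}
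\eeq

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcccc}
\hline
 & lower end & \multicolumn{2}{c}{upper end} & error of \\
 & & $K=1$ & $K=1.4$ & each end \\
\hline
$\Gamma_{sl}(\Xi_c^+)$ [ps$^{-1}$] & 0.248 & 0.286 & 0.301 & 0.008 \\
$\Gamma_{sl}(\Xi_c^0)$ [ps$^{-1}$] & 0.254 & 0.291 & 0.307 & 0.009 \\
${\cal B}(\Xi_c^+ \to X e \nu)$ [\%] & 11.3 & 12.9 & 13.6 & 0.4 \\
${\cal B}(\Xi_c^0 \to X e \nu)$ [\%] & 3.81 & 4.38 & 4.61 & 0.15 \\
$\delta^{sl}$ [ps$^{-1}$] & 0.037 & 0.076 & 0.091 & 0.010 \\
\hline
\end{tabular}
\end{center}
\caption{The ranges following from eqs.(\ref{lim}) and
(\ref{res})--(\ref{dprime}). The last column shows the error due to the elastic
rates and the lifetimes.}
\label{tab}
\end{table}

The resulting ranges are collected in Table~\ref{tab}. A violation of the
symmetry by 40\% raises the upper limits on $\Gamma_{sl}(\Xi_c)$ by only 5\%.
The enhancement of the $\Xi_c$ rate is found to be nonzero but moderate, and it
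agrees with eq.(\ref{vol}) evaluated with the present lifetimes. This is an
independent test of that relation, since the lifetimes of $\Xi_c$ do not enter
eq.(\ref{dres}).

The range for ${\cal B}(\Xi_c^+ \to X e \nu)$ can be compared with
eq.(\ref{models}). It contains the central value of the non-relativistic model,
and removes both the upper and the lower parts of its error band. The bag model
value lies well below it. The lower end of the range is merely the elastic
rate. It is the upper end, supplied by eq.(\ref{sub}), that turns the exclusive
lattice calculation into a determination of the inclusive rate.

\section{Lifetimes of the charmed and $b$ baryons}

The semileptonic bounds also have consequences for the total rates. In this
Section, unlike the previous ones, we use the leading spectator term of the
expansion in $1/m_Q$, at the leading logarithmic accuracy of Ref.~\cite{v99}.

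First, eq.(\ref{dmax}) gives $\delta^{sl} \le 0.093 \ps$. Combined with
eq.(\ref{vol}), this becomes a consistency condition on the lifetimes:
\beq
\Gamma(\Xi_c^0) \le {3 \over 2} \, \Gamma(\Lambda_c)-{1 \over 2} \,
\Gamma(\Xi_c^+)+0.7 \ps \approx 7.0 \ps~,
\eeq
that is, $\tau(\Xi_c^0)$ should be at least about 140 fs. The value
$112^{+13}_{-10}$ fs, accepted until 2019, does not satisfy this condition,
while the present one does.

Second, the inequality (\ref{iso}) allows one to remove the SU(3) assumption
from the relation between the $b$ and charmed hyperons. In the heavy quark
limit the only flavor dependent operators with nonzero averages over the
triplet are
\beq
O_q=(\overline Q \gamma_\mu Q)(\overline q \, \Gamma^\mu q)~, \qquad
\tilde O_q=(\overline Q_a \gamma_\mu Q_b)(\overline q_b \Gamma^\mu q_a)~,
\eeq
where $a,b$ are color indices. We normalize them at $\mu=m_c$ and use the
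non-relativistic normalization of the states. With $N_Q=G_F^2 m_Q^2/(4\pi)$,
the results of Refs.~\cite{sv,v99} can be stated as follows. A decay
$c \to q_1 u \, \overline q_2$ contributes to the rate its CKM factor times
\beq
N_c \, \langle C_1 O_{q_2}+C_2 \tilde O_{q_2}+C_3 O_{q_1}+C_4 \tilde O_{q_1}
+C_5 O_u+C_6 \tilde O_u \rangle~,
\eeq
and each decay $c \to q \, \ell^+ \nu$ contributes
$-\lambda_q N_c \langle \tilde O_q \rangle$. The $b \to c$ decays, with
$m_c^2/m_b^2$ neglected, together contribute
\beq
|V_{cb}|^2 N_b \, \langle C_1^b O_u+C_2^b \tilde O_u+C_5^b (O_d+O_s)
+C_6^b (\tilde O_d+\tilde O_s) \rangle~.
\eeq
In terms of $D_\pm=5C_+^2+C_-^2 \pm 6C_+C_-$ the coefficients are
\begin{align}
C_1 &= C_+^2+C_-^2+{1-\eta \over 3} \, (C_+^2-C_-^2)~, &
C_2 &= \eta \, (C_+^2-C_-^2)~, \nonumber \\
C_{3,5} &= -{1 \over 4} \left[ (C_+ \mp C_-)^2+{1-\eta \over 3} \, D_\pm
\right]~, &
C_{4,6} &= -{\eta \over 4} \, D_\pm~.
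\end{align}
For the couplings used in Ref.~\cite{v99} one has $C_-=C_+^{-2}=1.552$ and
$\eta=1$ in charm decays. The $C_A^b$ are given by the same formulas with
$C_-=C_+^{-2}=1.436$ and $\eta=[\alpha_s(m_c)/\alpha_s(m_b)]^{1/2}=1.118$.

Let $x$ and $y$ be the averages of $O_u$ and $\tilde O_u$ over the baryon $Qds$
minus those over $Qus$. By isospin symmetry the same differences for $O_d$ and
$\tilde O_d$ are $-x$ and $-y$, and they vanish for all isoscalar operators.
Summing over the channels, with $\lambda_s \approx |V_{ud}|^2 \approx 0.95$ and
$\lambda_d \approx |V_{us}|^2 \approx 0.05$, we find
\begin{align}
\Gamma(\Xi_c^0)-\Gamma(\Xi_c^+) &= N_c \left[ (C_5-\lambda_s C_1-\lambda_d C_3)
\, x+(C_6-\lambda_s C_2-\lambda_d C_4+2\lambda_d) \, y \right] \nonumber \\
&= N_c \, (-4.28 \, x+2.40 \, y)~, \nonumber \\
w_{ud}-w_{dd} &= N_c \, y~, \\
\Gamma(\Xi_b^0)-\Gamma(\Xi_b^-) &= |V_{cb}|^2 N_b \left[ (C_5^b-C_1^b) \, x
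+(C_6^b-C_2^b) \, y \right] \nonumber \\
&= |V_{cb}|^2 N_b \, (-4.12 \, x+1.99 \, y)~. \nonumber
\end{align}
These rates do not include the decays $\Xi_Q \to \Lambda_Q \pi$, in which the
heavy flavor survives. Eliminating $x$ and $y$ gives
\beq
\Gamma(\Xi_b^0)-\Gamma(\Xi_b^-)=|V_{cb}|^2 \, {m_b^2 \over m_c^2} \left\{
0.96 \left[ \Gamma(\Xi_c^0)-\Gamma(\Xi_c^+) \right]
-0.32 \, (w_{ud}-w_{dd}) \right\}~.
\label{bres}
\eeq
The first term in the braces equals $4.3 \ps$. By eq.(\ref{iso}) the second one
is at most $0.32 \, w_{dd}$ in absolute value. This is 3\% of the first even if
$w_{dd}$ is as large as $0.4 \ps$, twice the reduced rate $w_{ss}$ of
$\Lambda_c$. It was noticed in Ref.~\cite{v19} that the SU(3) relation is
numerically insensitive to $\Gamma(\Lambda_c)$. Equation (\ref{bres}) shows
that for the $\Xi_b$ doublet the symmetry itself is not needed. It does not
reduce the uncertainty from the higher terms in $1/m_c$ and $\alpha_s$.

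\section{Discussion}

The results of this paper do not all have the same standing. The bounds
(\ref{main}) and (\ref{rho}) are exact in QCD with three degenerate light
quarks. The bound (\ref{iso}) needs only two, and eq.(\ref{second}) holds up to
second order in the mass difference. The ranges in Table~\ref{tab} depend in
addition on the limit (\ref{lim}), on the lattice result (\ref{lat}), and on
the estimates of $K$ and of the small Cabibbo suppressed elastic rates.

The lattice input requires a comment. It corresponds to
${\cal B}(\Xi_c^0 \to \Xi^- e \nu)=(3.58 \pm 0.12)\%$, and is compatible with
the range (\ref{symres}), which uses only the $\Lambda_c$ data. An earlier
calculation on two ensembles gave $(2.38 \pm 0.30 \pm 0.33)\%$ \cite{zhang}.
The experimental fit, which depends on the normalization mode
$\Xi_c^0 \to \Xi^- \pi^+$, gives only $(1.05 \pm 0.20)\%$ \cite{pdg}. This
discrepancy is unresolved \cite{fm,gll}. It does not affect the limits on
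$\Gamma'$ in eq.(\ref{res}), which restrict the sum of all the inelastic
electronic modes of $\Xi_c^0$ to $0.57 \, K$ percent. If the experimental value
were correct, the inclusive branching fraction could not exceed about 2.1\% at
$K=1.4$, against at least 3.8\% in Table~\ref{tab}. Counting the positrons from
tagged $\Xi_c^0$ would thus decide between the two values.

The ranges can be narrowed without any new data on $\Xi_c$. Their width is
proportional to the limit on $\Gamma'(\Lambda_c)$, and will decrease as the
inclusive and the elastic decays of $\Lambda_c$ are compared more accurately.
Also, by eq.(\ref{main}), any identified singlet contribution lowers the upper
end. The natural candidates are the decays into $\Lambda(1405)$ and
$\Lambda(1520)$.

The argument of Section 2 applies to other heavy baryons as well. For the $b$
hyperons in the SU(3) limit it gives
$\Gamma(\Lambda_b \to X_u \ell \nu) \le {3 \over 2} \, \Gamma(\Xi_b^- \to X_u
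\ell \nu)$ in every interval of $q^2$. This includes the region near the end
point, where the expansion in $1/m_b$ concentrates the interference. For the
doubly charmed baryons the final states form a sextet and an antitriplet. The
reduced rates with and without an identical spectator are then $w_6$ and
$(w_6+w_{\bar 3})/2$, so that the Cabibbo dominant semileptonic rate of
$\Omega_{cc}$ is at most twice that of $\Xi_{cc}$.

Finally, there is no conflict between these bounds and the large ratios of the
lifetimes. The dominant non-leptonic decays of $\Xi_c^+$ lead to states with
$I=3/2$ and strangeness $-2$, which do not occur in an octet, whereas
$\Lambda_c$ and $\Xi_c^0$ can decay into octet states. The symmetry therefore
puts no upper limit on the ratio of their dominant non-leptonic rates to that
of $\Xi_c^+$. In the semileptonic decays the octet is accessible to all three
baryons, and this is what limits the enhancement to $3/2$.

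\end{document}
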